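\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Monotonicity of correlations for lattice bosons\\ and quantum XY models of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Messager--Miracle-Sol\'e reflection inequality for the Bose--Hubbard model with any on-site coupling and for the quantum XY model with any spin. It holds at every temperature and every fixed particle number, on every finite graph with a separating mirror symmetry, and it allows long-range hopping and symmetric external potentials. On a periodic box it shows that the two-point function of these models is strictly decreasing in each coordinate. The proof folds the system along the mirror and constructs a basis in which the many-body heat semigroup and the antisymmetric field operators both have nonnegative entries. Reflection positivity is not used. As an application, the one-body density matrix of the Lieb--Liniger gas is a nonincreasing function of the distance.
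\end{abstract}

\section{Introduction}

This paper is concerned with the dependence on distance of off-diagonal correlations in interacting quantum systems. The basic example is the Bose--Hubbard model
\[
(BH)\qquad H=-\sum_{\substack{x,y\in\T_L\\ x\sim y}}a_x^*a_y+U\sum_{x\in\T_L}n_x(n_x-1)
\]
on the torus $\T_L=(\Z/L\Z)^d$, with $d\ge1$ and $L\ge3$. Here $a_x^*,a_x$ are bosonic creation and annihilation operators, $n_x=a_x^*a_x$, and the first sum runs over ordered pairs of neighbours. The one-body density matrix of $N$ particles at inverse temperature $\beta$ is
\[
g(x)=\frac{\Tr_N\big(a_0^*a_x\,e^{-\beta H}\big)}{\Tr_N e^{-\beta H}},
\]
where $\Tr_N$ is the trace over the $N$-particle space.

For classical Ising and XY ferromagnets it has been known since the 1970s that the two-point function decreases in each coordinate \cite{MMS,Sch,Heg,MMP}. The same behaviour is seen numerically for $(BH)$, see \cite[Section 9.6]{Kru}. To our knowledge it has remained unproved both for $(BH)$ and for the quantum XY model with spin $S\ge1$. We settle both cases.

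For $t\in\Z/L\Z$ let $|t|$ be the distance from $t$ to $0$. For $x,y\in\T_L$ we write $x\preceq y$ if $|x_i|\le|y_i|$ for all $i$, and $x\prec y$ if in addition one of these inequalities is strict.

\begin{thm}\label{thm:BH}
Let $U\in\R$, $N\ge1$ and $\beta\in(0,\infty)$. Then the one-body density matrix of $(BH)$ satisfies $g(x)>g(y)$ whenever $x\prec y$.
\end{thm}

The second model is the quantum XY model with spin $S\in\{\frac12,1,\frac32,\dots\}$,
\[
(XY)\qquad H=-\sum_{\{x,y\}:\,x\sim y}\big(S^1_xS^1_y+S^2_xS^2_y\big)+U\sum_{x\in\T_L}(S_x^3)^2-h\sum_{x\in\T_L}S^3_x .
\]
The usual model has $U=0$. We write $\langle\cdot\rangle_\beta$ for the Gibbs state on the full spin space.

\begin{thm}\label{thm:XY}
Let $S$ be arbitrary, $U\ge0$, $h\in\R$ and $\beta\in(0,\infty)$. Then for $(XY)$ we have
\[
\langle S^1_0S^1_x\rangle_\beta>\langle S^1_0S^1_y\rangle_\beta\qquad\text{whenever }x\prec y.
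\]
\end{thm}

As an application we consider the Lieb--Liniger gas \cite{LL} of $N$ bosons on the circle $\R/\Z$,
\[
(LL)\qquad H=-\sum_{i=1}^N\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j).
\]
The operator is defined through its quadratic form, see Section \ref{sec:LL}. Let $\rho(p)$ be the expected number of particles with momentum $2\pi p$ in the Gibbs state. The one-body density matrix has the kernel $\gamma(x-y)$, where $\gamma(t)=\sum_{p\in\Z}\rho(p)e^{2\pi ipt}$.

\begin{thm}\label{thm:LL}
Let $c\in\R$, $N\ge1$ and $\beta\in(0,\infty)$. Then $\gamma$ is nonincreasing on $[0,\frac12]$.
\end{thm}

\begin{rem}
Letting $\beta\to\infty$ gives the non-strict versions of these statements in the ground state. The inequalities at fixed $N$ may also be averaged over $N$. Hence they hold in the grand canonical ensemble whenever it is well defined.
\end{rem}

All three theorems follow from one reflection inequality, which needs neither translation invariance nor nearest-neighbour hopping. Let $\Lambda$ be a finite set. Each site $x$ has a \emph{capacity} $\tau_x\in\{1,2,\dots\}\cup\{\infty\}$. A site of capacity $\tau$ carries the space $\fh_\tau$ spanned by orthonormal vectors $|k\rangle$, for the integers $0\le k\le\tau$, with the operators
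\begin{equation}\label{eq:ladder}
n|k\rangle=k|k\rangle,\qquad
a^*|k\rangle=\begin{cases}\sqrt{(k+1)(\tau-k)}\,|k+1\rangle&\text{if }\tau<\infty,\\ \sqrt{k+1}\,|k+1\rangle&\text{if }\tau=\infty,\end{cases}
\end{equation}
and with $a$ the adjoint of $a^*$. Thus $\tau=\infty$ is a boson mode, while $\tau=2S$ is a spin $S$ with $a^*=S^+$, $a=S^-$ and $n=S^3+S$. On $\bigotimes_x\fh_{\tau_x}$ we consider
\begin{equation}\label{eq:H}
H=-\sum_{x\ne y}J_{xy}\,a_x^*a_y+\sum_{x}\big(U_xn_x^2+V_xn_x\big),
\end{equation}
where $J_{xy}=J_{yx}\ge0$ and $U_x,V_x\in\R$. Put $N_*=\sum_x\tau_x$. For an integer $0\le N\le N_*$ let $\cH_N$ be the subspace on which $\sum_xn_x=N$. It is finite dimensional and invariant under $H$. We write $\Tr_N$ for the trace over $\cH_N$ and set
\[
G(x,y)=\frac{\Tr_N\big(a_x^*a_y\,e^{-\beta H}\big)}{\Tr_Ne^{-\beta H}}.
\]

A \emph{reflection} is an involution $x\mapsto\bar x$ of $\Lambda$ together with a partition $\Lambda=\Lambda_+\cup\Lambda_0\cup\Lambda_-$, such that $\Lambda_0$ is the set of fixed points and $\Lambda_+$ is mapped onto $\Lambda_-$. Our assumptions are the following.
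\begin{enumerate}
\item[(R1)] $\tau_{\bar x}=\tau_x$, $U_{\bar x}=U_x$, $V_{\bar x}=V_x$ and $J_{\bar x\bar y}=J_{xy}$ for all sites $x,y$.
\item[(R2)] $J_{xy}\ge J_{x\bar y}$ for all distinct $x,y\in\Lambda_+$.
\item[(R3)] Either $U_x\ge0$ for all $x\in\Lambda_+$, or $\tau_x=\infty$ and $U_x\le0$ for all $x\in\Lambda_+$.
\end{enumerate}

\begin{exa}
Conditions (R1) and (R2) hold in the following situations, provided that $\tau,U,V$ are symmetric.
\begin{enumerate}
\item $\Lambda\subset\Z^d$ is symmetric about a hyperplane, $\Lambda_\pm$ are its parts on the two sides, and $J_{xy}$ is a nonincreasing function of the Euclidean distance. The hyperplane may pass through sites, bisect bonds or be diagonal.
\item $\Lambda$ consists of two copies of an arbitrary weighted graph, and each site is joined to its copy by a bond of arbitrary nonnegative strength. This is the bunkbed graph.
\end{enumerate}
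Spins of different sizes and boson modes may be present in the same system.
\end{exa}

\begin{thm}\label{thm:main}
Assume (R1)--(R3), and let $0\le N\le N_*$ and $\beta\in(0,\infty)$. Then
\begin{equation}\label{eq:main}
G(x,y)\ge G(x,\bar y)\qquad\text{for all }x,y\in\Lambda_+ .
\end{equation}
The inequality is strict if $1\le N<N_*$ and if $x$ is joined to $y$ by a path in $\Lambda_+$, possibly of length zero, all of whose steps $(u,v)$ satisfy $J_{uv}>J_{u\bar v}$.
\end{thm}

Theorems \ref{thm:BH} and \ref{thm:XY} then extend to long-range hopping.

\begin{thm}\label{thm:torus}
Let $\Lambda=\T_L$ and let $\tau,U,V$ be constant, with $U\ge0$ if $\tau<\infty$. Let $J_{xy}=j(x-y)$, where $j(u)\ge j(v)\ge0$ whenever $0\neq u\preceq v$. Then $g(x):=G(0,x)$ satisfies
\[
g(x)\ge g(y)\ge0\qquad\text{whenever }x\preceq y .
\]
If $j$ is a positive multiple of the indicator function of the neighbours of $0$ and $1\le N<N_*$, then $g(x)>g(y)$ whenever $x\prec y$.
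\end{thm}

\begin{cor}\label{cor:bec}
In the setting of Theorem \ref{thm:torus} put $\hat g(k)=\sum_xg(x)e^{-ik\cdot x}$ for $k\in(\frac{2\pi}L\Z)^d$, and $m=L^{-d}\hat g(0)$. Then
\[
g(x)\ge m-\frac{2g(0)}{L}\sum_{i=1}^d|x_i|\qquad\text{and}\qquad
\hat g(k)\le\frac{L^{d-1}g(0)}{|\sin(k_i/2)|}\quad\text{if }k_i\notin2\pi\Z .
\]
\end{cor}

For bosons $g(0)$ is the density and $m$ is the condensate density in the sense of Penrose and Onsager \cite{PO}. Thus in the thermodynamic limit the condensate density bounds the one-body density matrix from below at every point. Moreover, no momentum that stays away from zero is macroscopically occupied.

\begin{rem}
\begin{enumerate}
\item Given (R1), condition (R2) is necessary for \eqref{eq:main}. This is seen by taking $N=1$ and expanding to first order in $\beta$.
\item We make no claim for spins with $U<0$, or for Hamiltonians with terms $S^3_xS^3_y$ between different sites.
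\end{enumerate}
\end{rem}

The inequality \eqref{eq:main} was proved for Ising models by Messager and Miracle-Sol\'e \cite{MMS}, Schrader \cite{Sch} and Hegerfeldt \cite{Heg}; for plane rotators see \cite{MMP}. For a single particle it is a lattice version of the maximum principle for antisymmetric functions of a nonlocal operator, compare \cite{JW}. With interaction it is not a formal consequence of symmetry. Its analogue for percolation is the bunkbed conjecture, which is false \cite{GPZ}.

For quantum spins of arbitrary size the closest result known to us is due to Lees and Taggi \cite{LT}. Using reflection positivity on even tori in zero field, they compare the two-point function with its values on the axes. They also show that $g(y+ne_i)+g(ne_i)$ is nonincreasing along odd $n<L/2$ when $y_i=0$. For the XY model, Theorem \ref{thm:XY} gives monotonicity of each of the two terms, along all $n$ and in any field $h$. The reflection positivity of \cite{DLS} is not available for $(BH)$. Geometric correlation inequalities for the quantum XY model are also the subject of the recent preprint \cite{Geo}, where the model is written in terms of Pauli matrices. We therefore claim no novelty for $S=\frac12$. The contribution of this paper concerns spins $S\ge1$, bosons with finite coupling, and the continuum gas.

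The use of sums and differences of variables goes back to Ginibre \cite{Gin} and to the classical papers above. Benassi, Lees and Ueltschi \cite{BLU} found a basis with nonnegative matrix entries for two copies of a spin $\frac12$. Miyao \cite{Miy} derived Griffiths inequalities for the Bose--Hubbard model from positivity preserving operators. Two further terms have to be controlled in our setting, namely the on-site repulsion and the bonds that cross the mirror. For spin $\frac12$ both are diagonal in a basis of symmetric and antisymmetric vectors, but for larger spins they are not. The main point of the proof is Lemma \ref{lem:spin}, which provides a basis in which their off-diagonal entries have the right sign for every $S$.

Section \ref{sec:prelim} recalls some facts on nonnegative matrices and on the addition of angular momenta. In Section \ref{sec:pair} we construct the basis for two sites exchanged by the reflection. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the results on the torus in Section \ref{sec:torus}. The continuum limit is carried out in Section \ref{sec:LL}.

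\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:LL}, all vectors are finite linear combinations of the vectors $|k\rangle$ and their tensor products. Every operator is a finite sum of operators that change the particle number by a fixed amount. Hence no questions of domain arise.

Suppose that an orthonormal basis has been fixed. We write $T\unrhd0$ if all matrix entries of $T$ are real and nonnegative, and $T\unrhd T'$ if $T-T'\unrhd0$. The property $T\unrhd 0$ is preserved under sums, products, adjoints and tensor products. We call $T$ \emph{cooperative} if its entries are real and its off-diagonal entries are nonnegative. Sums of cooperative operators are cooperative, and so is the tensor product of a cooperative operator with an identity.

\begin{lemma}\label{lem:exp}
Let $T$ be a cooperative operator on a finite dimensional space and let $t>0$. Then $e^{tT}\unrhd0$. Moreover, let $T_1,\dots,T_k\unrhd0$ and $\varepsilon>0$ be such that each $T-\varepsilon T_j$ is cooperative. Then $e^{tT}\unrhd\delta\, T_1\cdots T_k$ for some $\delta>0$.
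\end{lemma}

\begin{proof}
For large $\kappa$ we have $T+\kappa\unrhd0$ and $T+\kappa\unrhd\varepsilon T_j$ for all $j$. In the series $e^{tT}=e^{-t\kappa}\sum_{r\ge0}t^r(T+\kappa)^r/r!$ every term is $\unrhd0$. The term $r=k$ gives the second claim.
\end{proof}

Next let $S^\pm,S^3$ and $S'^{\pm},S'^3$ be the spin operators of the two factors of $\fh_{2S}\otimes\fh_{2S}$. We put
\begin{equation}\label{eq:Ldef}
L^\pm=S^\pm-S'^{\pm},\qquad L^3=S^3+S'^3,\qquad D=S^3-S'^3 .
\end{equation}
The minus sign in $L^\pm$ is essential.

\begin{lemma}\label{lem:CG}
There are an orthonormal basis $|\ell,m\rangle$ of $\fh_{2S}\otimes\fh_{2S}$, indexed by the integers $0\le\ell\le2S$, $|m|\le\ell$, and numbers $\gamma_\ell\ge0$ with $\gamma_0=\gamma_{2S+1}=0$, such that $L^3|\ell,m\rangle=m|\ell,m\rangle$ and
\begin{align}
L^\pm|\ell,m\rangle&=\sqrt{(\ell\mp m)(\ell\pm m+1)}\;|\ell,m\pm1\rangle,\label{eq:L}\\
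D|\ell,m\rangle&=\gamma_{\ell+1}\sqrt{(\ell+1)^2-m^2}\;|\ell+1,m\rangle+\gamma_\ell\sqrt{\ell^2-m^2}\;|\ell-1,m\rangle.\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
Conjugation with $1\otimes(-1)^n$ changes the sign of $S'^\pm$ and fixes $L^3$ and $D$. It therefore suffices to prove the statement with the total spin $S^\pm+S'^\pm$ in place of $L^\pm$. By the Clebsch--Gordan decomposition each spin $\ell=0,\dots,2S$ occurs exactly once, which gives a basis with \eqref{eq:L}.

The operator $D$ is now the third component of a vector operator. By the Wigner--Eckart theorem for vector operators \cite[\S29]{LaLi}, it preserves $m$, it changes $\ell$ by at most one, and
\[
\langle\ell,m|D|\ell-1,m\rangle=\gamma_\ell\sqrt{\ell^2-m^2}
\]
with a complex number $\gamma_\ell$ that does not depend on $m$. The exchange of the two factors commutes with the total spin, so it is a scalar on each irreducible summand. It anticommutes with $D$, hence $\langle\ell,m|D|\ell,m\rangle=0$. Multiplying all vectors with a given $\ell$ by a common phase does not affect \eqref{eq:L}. Doing so successively for $\ell=1,\dots,2S$, we achieve $\gamma_\ell\ge0$. Since $D$ is self-adjoint, \eqref{eq:D} follows.
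\end{proof}

\section{Two sites exchanged by a reflection}\label{sec:pair}

Fix a capacity $\tau$ and $\omega\in\{1,i\}$. On $\fh_\tau\otimes\fh_\tau$ we define
\begin{equation}\label{eq:pair}
\begin{gathered}
A=a\otimes1+1\otimes a,\qquad B=\omega\,(a\otimes1-1\otimes a),\qquad X=a^*\otimes a+a\otimes a^*,\\
\nu=n\otimes1+1\otimes n,\qquad D=n\otimes1-1\otimes n .
\end{gathered}
\end{equation}
For spins this $D$ agrees with the one in \eqref{eq:Ldef}. The choice $\omega=i$ will be used for repulsive interactions and $\omega=1$ for attractive ones.

\begin{defi}
An orthonormal basis of $\fh_\tau\otimes\fh_\tau$ is called \emph{$\omega$-positive} if it consists of eigenvectors of $\nu$, if $A\unrhd0$ and $B\unrhd0$, and if $X$ and $\omega^2D^2$ are cooperative.
\end{defi}

\begin{lemma}\label{lem:boson}
For $\tau=\infty$ there is an $\omega$-positive basis for both $\omega=1$ and $\omega=i$.
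\end{lemma}

\begin{proof}
The operators $c=A/\sqrt2$ and $d=B/\sqrt2$ are the annihilation operators of two independent boson modes with vacuum $|0\rangle\otimes|0\rangle$. We take the basis
\[
(j!\,k!)^{-1/2}(c^*)^j(d^*)^k\,|0\rangle\otimes|0\rangle,\qquad j,k\ge0.
\]
In this basis $c,d\unrhd0$. From \eqref{eq:pair} we obtain
\[
\nu=c^*c+d^*d,\qquad X=c^*c-d^*d,\qquad D=\bar\omega\,c^*d+\omega\,d^*c .
\]
So $\nu$ and $X$ are diagonal. Since $\omega^4=1$,
\[
\omega^2D^2=(c^*)^2d^2+(d^*)^2c^2+\omega^2\big(c^*c\,dd^*+cc^*d^*d\big).
\]
The first two terms are $\unrhd0$, and the last one is real and diagonal.
\end{proof}

\begin{lemma}\label{lem:spin}
For $\tau=2S<\infty$ the vectors
\[
e_{\ell,m}=i^{-(\ell+m)}\,|\ell,m\rangle,
\]
with $|\ell,m\rangle$ as in Lemma \ref{lem:CG}, form an $i$-positive basis.
\end{lemma}

\begin{proof}
They are eigenvectors of $\nu=L^3+2S$. Since $B^*=-iL^+$, formula \eqref{eq:L} gives
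\[
B^*e_{\ell,m}=\sqrt{(\ell-m)(\ell+m+1)}\;e_{\ell,m+1}.
\]
Hence $B\unrhd0$.

Next, $A^*=S^++S'^+=DL^+-L^+D$. By \eqref{eq:L} and \eqref{eq:D}, the coefficient of $|\ell+1,m+1\rangle$ in $A^*|\ell,m\rangle$ is
\[
\gamma_{\ell+1}\big[(\ell-m)-(\ell-m+1)\big]\sqrt{(\ell+m+1)(\ell+m+2)},
\]
and the coefficient of $|\ell-1,m+1\rangle$ is
\[
\gamma_\ell\big[(\ell+m+1)-(\ell+m)\big]\sqrt{(\ell-m)(\ell-m-1)} .
\]
There are no other components. The first transition raises $\ell+m$ by two and the second leaves it unchanged. Passing to the vectors $e_{\ell,m}$ therefore reverses the sign of the first coefficient only, and
\begin{align*}
A^*e_{\ell,m}={}&\gamma_{\ell+1}\sqrt{(\ell+m+1)(\ell+m+2)}\;e_{\ell+1,m+1}\\
&+\gamma_\ell\sqrt{(\ell-m)(\ell-m-1)}\;e_{\ell-1,m+1}.
\end{align*}
Hence $A\unrhd0$.

By \eqref{eq:D}, the entries of $D^2$ in the basis $|\ell,m\rangle$ are nonnegative, and the off-diagonal ones connect $(\ell,m)$ with $(\ell\pm2,m)$. In the basis $e_{\ell,m}$ these off-diagonal entries are multiplied by $i^{\pm2}=-1$. Thus $-D^2$ is cooperative.

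Finally we have $L^+L^-=S^+S^-+S'^+S'^--X$ and $S^+S^-=S(S+1)+S^3-(S^3)^2$. Together with $(S^3)^2+(S'^3)^2=\frac12\big((L^3)^2+D^2\big)$ this gives
\begin{equation}\label{eq:X}
X=2S(S+1)+L^3-\tfrac12(L^3)^2-L^+L^--\tfrac12D^2 .
\end{equation}
All terms on the right except the last are real and diagonal. Hence $X$ is cooperative.
\end{proof}

\begin{rem}
One can also make $A$ and $B$ nonnegative by starting from the eigenvectors of the ordinary total spin. In that basis, however, the term $\frac12D^2$ enters $X$ with the opposite sign, and $X$ is not cooperative for $S=1$. This is the reason for the definition \eqref{eq:Ldef}.
\end{rem}

\section{The reflection inequality}\label{sec:main}

Throughout this section we assume (R1)--(R3). We take $\omega=i$ in the first case of (R3) and $\omega=1$ in the second, so that
\begin{equation}\label{eq:sign}
-U_x=|U_x|\,\omega^2\qquad\text{for all }x\in\Lambda_+ .
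\end{equation}
We group each $x\in\Lambda_+$ with $\bar x$ and write $A_x,B_x,X_x,\nu_x,D_x$ for the operators \eqref{eq:pair} of this pair, with $x$ as the first factor. On each pair we choose an $\omega$-positive basis, which exists by Lemmas \ref{lem:boson} and \ref{lem:spin}. On each site of $\Lambda_0$ we use the basis $|k\rangle$, in which $a\unrhd0$. The tensor products of these vectors form the \emph{folded basis}. Each of its elements lies in one of the spaces $\cH_N$.

\begin{prop}\label{prop:coop}
In the folded basis $-H$ is cooperative. More precisely, for distinct $u,v\in\Lambda_+$ the operator $-H-\frac12(J_{uv}-J_{u\bar v})B_u^*B_v$ is cooperative.
\end{prop}

\begin{proof}
For $x,y\in\Lambda_+$ we have, since $|\omega|=1$,
\begin{equation}\label{eq:AB}
\begin{aligned}
a_x^*a_y+a_{\bar x}^*a_{\bar y}&=\tfrac12\big(A_x^*A_y+B_x^*B_y\big),\\
a_x^*a_{\bar y}+a_{\bar x}^*a_y&=\tfrac12\big(A_x^*A_y-B_x^*B_y\big).
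\end{aligned}
\end{equation}
Moreover $n_x^2+n_{\bar x}^2=\frac12(\nu_x^2+D_x^2)$. By (R1) we have $J_{\bar xy}=J_{x\bar y}$, and $J_{\bar xz}=J_{xz}$ for $z\in\Lambda_0$. With \eqref{eq:sign} it follows that
\begin{align*}
-H={}&\sum_{\substack{x,y\in\Lambda_+\\x\ne y}}\Big(\frac{J_{xy}+J_{x\bar y}}2\,A_x^*A_y+\frac{J_{xy}-J_{x\bar y}}2\,B_x^*B_y\Big)\\
&+\sum_{x\in\Lambda_+,\;z\in\Lambda_0}J_{xz}\big(A_x^*a_z+a_z^*A_x\big)+\sum_{\substack{z,z'\in\Lambda_0\\z\ne z'}}J_{zz'}\,a_z^*a_{z'}\\
&+\sum_{x\in\Lambda_+}\Big(J_{x\bar x}X_x+\frac{|U_x|}2\,\omega^2D_x^2\Big)\\
&-\sum_{x\in\Lambda_+}\Big(\frac{U_x}2\nu_x^2+V_x\nu_x\Big)-\sum_{z\in\Lambda_0}\big(U_zn_z^2+V_zn_z\big).
\end{align*}
Every term in the first two lines is $\unrhd0$, where (R2) is used in the first line. The terms in the third line are cooperative, and the last line is real and diagonal. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
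By (R1), the unitary operator that permutes the sites according to the reflection commutes with $H$. Hence $G(\bar x,\bar y)=G(x,y)$ and $G(\bar x,y)=G(x,\bar y)$. Subtracting the identities \eqref{eq:AB}, we get
\begin{equation}\label{eq:diff}
G(x,y)-G(x,\bar y)=\frac{\Tr_N\big(B_x^*B_y\,e^{-\beta H}\big)}{2\Tr_Ne^{-\beta H}}\qquad\text{for }x,y\in\Lambda_+ .
\end{equation}
In the folded basis $B_x^*B_y\unrhd0$, and $e^{-\beta H}\unrhd0$ by Proposition \ref{prop:coop} and Lemma \ref{lem:exp}. This proves \eqref{eq:main}.

Now let $1\le N<N_*$. Applying $B$ and $B^*$ to a product vector $|k\rangle\otimes|k'\rangle$ shows the following.
\begin{equation}\label{eq:nonzero}
\text{On the eigenspace }\{\nu=r\}\text{ we have }B\ne0\text{ if }r\ge1,\text{ and }B^*\ne0\text{ if }r<2\tau .
\end{equation}
If $x=y$, then $B_x^*B_x$ is positive semidefinite and nonzero on $\cH_N$, so \eqref{eq:diff} is positive.

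Otherwise let $x=z_0,z_1,\dots,z_k=y$ be a path as in the theorem, without repeated sites. Put
\[
T_j=B_{z_j}^*B_{z_{j-1}}\quad(1\le j\le k),\qquad T_0=T_{k+1}=B_x^*B_y .
\]
By Proposition \ref{prop:coop} and Lemma \ref{lem:exp}, for every permutation $\pi$ of $\{1,\dots,k\}$ there is $\delta>0$ with $e^{-\beta H}\unrhd\delta\,T_{\pi(1)}\cdots T_{\pi(k)}$ on $\cH_N$. Each $T_j$ preserves $\cH_N$, so $\Tr_N$ is cyclic on products of these operators. It therefore suffices to find a product $W$ of $T_0,\dots,T_k$, taken in some order, with $\Tr_NW>0$.

The pair at $z_j$, $0\le j\le k$, occurs only in $T_j$ and $T_{j+1}$. It contributes the factor $B_{z_j}^*B_{z_j}$ to $W$ if $T_j$ stands to the left of $T_{j+1}$, and the factor $B_{z_j}B_{z_j}^*$ otherwise. Any assignment of these two types to $z_0,\dots,z_k$ in which both types occur is realised by some order. Indeed, such an assignment is an orientation of the cycle $T_0,\dots,T_k,T_0$ which is not a directed cycle, and so it extends to a linear order.

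Since $1\le N<N_*$, we can choose values of $\nu_u$ for $u\in\Lambda_+$ and of $n_z$ for $z\in\Lambda_0$ with sum $N$, such that $\nu_{z_0}\ge1$ and $\nu_{z_1}<2\tau_{z_1}$. We assign the type $B^*B$ to $z_0$ and the type $BB^*$ to $z_1$. For $j\ge2$ we assign $B^*B$ to $z_j$ if $\nu_{z_j}\ge1$, and $BB^*$ otherwise. Then $W$ is a tensor product of positive semidefinite operators that preserve all the numbers $\nu_u$ and $n_z$. By \eqref{eq:nonzero} it does not vanish on the chosen joint eigenspace. Hence $\Tr_NW>0$.
\end{proof}

\begin{rem}
The proof shows more. Any product of operators $A_x,A_x^*,B_x,B_x^*$ and $e^{-tH}$ with $t\ge0$ is $\unrhd0$ in the folded basis, and so it has nonnegative trace over $\cH_N$ if it preserves the particle number. If it contains equally many factors $B$ and $B^*$, the phases $\omega$ cancel. This gives the analogues of \eqref{eq:main} for imaginary-time correlations and for higher reduced density matrices.
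\end{rem}

\section{Monotonicity on the torus}\label{sec:torus}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
In the basis of occupation numbers $-H$ is cooperative and $a_0^*a_x\unrhd0$. Hence $g\ge0$. The assumption on $j$ implies that $j(u)$ depends only on $|u_1|,\dots,|u_d|$, and by symmetry the same is true of $g$. It therefore suffices to compare $g(t,x')$ with $g(t+1,x')$ for integers $0\le t<\lfloor L/2\rfloor$ and $x'\in(\Z/L\Z)^{d-1}$. The other coordinates are treated in the same way.

Consider the reflection $\bar u=(2t+1-u_1,u')$. Let $\Lambda_+$ be the set of sites whose first coordinate has a representative in the open interval $(t+\frac12-\frac L2,\,t+\frac12)$. The set $\Lambda_0$ is empty for even $L$ and is one layer of sites for odd $L$. Both $0$ and $(t,x')$ belong to $\Lambda_+$, and the image of $(t,x')$ is $(t+1,x')$. Conditions (R1) and (R3) are clear.

To check (R2), let $u,v\in\Lambda_+$ be distinct. Write $u_1=t+\frac12-p$ and $v_1=t+\frac12-q$ with $p,q\in(0,\frac L2)$. Then
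\begin{equation}\label{eq:dist}
|u_1-\bar v_1|=\min\{p+q,\,L-p-q\}>|p-q|=|u_1-v_1|.
\end{equation}
Thus $0\ne u-v\prec u-\bar v$, which gives $J_{uv}\ge J_{u\bar v}$. Theorem \ref{thm:main} yields $g(t,x')\ge g(t+1,x')$.

In the nearest-neighbour case, \eqref{eq:dist} shows that $J_{uv}>0=J_{u\bar v}$ for all neighbours $u,v\in\Lambda_+$. Since $\Lambda_+$ is connected, the inequality is strict for $1\le N<N_*$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:BH} and \ref{thm:XY}]
Theorem \ref{thm:BH} is the case $\tau=\infty$, $V=-U$ of Theorem \ref{thm:torus}.

For $(XY)$ we use $S^1_xS^1_y+S^2_xS^2_y=\frac12(a_x^*a_y+a_y^*a_x)$ and $S^3_x=n_x-S$. Up to a constant, the Hamiltonian is then of the form \eqref{eq:H} with $\tau=2S$, $V=-2SU-h$, and $J_{xy}=\frac12$ for neighbours. The state $\langle\cdot\rangle_\beta$ is a convex combination, with positive weights, of the Gibbs states on $\cH_0,\dots,\cH_{N_*}$. By conservation of the particle number and the symmetry $g(-x)=g(x)$,
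\[
\langle S_0^1S_x^1\rangle_\beta=\tfrac12\langle a_0^*a_x\rangle_\beta\qquad\text{for }x\ne0 .
\]
So for $0\ne x\prec y$ the claim follows from Theorem \ref{thm:torus}, which is strict in the sectors $1\le N<N_*$. For $x=0\ne y$ it follows from
\[
2\langle (S_0^1)^2\rangle_\beta-2\langle S^1_0S^1_y\rangle_\beta=\langle(S_0^1-S_y^1)^2\rangle_\beta>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bec}]
We have $g(y)\le g(x)$ for all $y\succeq x$. The remaining sites $y$ satisfy $|y_i|<|x_i|$ for some $i$. They form a fraction of at most $2\sum_i|x_i|/L$ of the torus, and there $g(y)\le g(0)$. Averaging over $y$ gives the first bound.

For the second bound let $i=1$. For fixed $x'$, the function $t\mapsto g(t,x')$ is a linear combination of the indicator functions of the arcs $\{|t|\le r\}$. The coefficients are nonnegative and their sum is $g(0,x')\le g(0)$. The sum of $e^{-ik_1t}$ over an arc has modulus at most $1/|\sin(k_1/2)|$. Summing over the $L^{d-1}$ values of $x'$ completes the proof.
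\end{proof}

\section{Proof of Theorem \ref{thm:LL}}\label{sec:LL}

We approximate $(LL)$ by $(BH)$. For a symmetric function $\psi$ on $(\R/\Z)^N$ with Fourier coefficients $\hat\psi(k)$, $k\in\Z^N$, put $\|\psi\|_s^2=\sum_k(1+|k|^2)^s|\hat\psi(k)|^2$, and write $k=(k_1,k_2,k'')$. The operator $(LL)$ is associated with the form
\begin{gather*}
q(\psi)=4\pi^2\sum_k|k|^2|\hat\psi(k)|^2+cN(N-1)W(\psi),\\
W(\psi)=\sum_{p\in\Z}\sum_{k''}\Big|\sum_{k_1+k_2=p}\hat\psi(k)\Big|^2,
\end{gather*}
on the symmetric functions in $H^1$. Here $W(\psi)$ is the integral of $|\psi|^2$ over $\{x_1=x_2\}$. For $N=1$ the interaction terms are absent.

Let $L\ge3$ be odd. Let $E_L$ be the space of symmetric trigonometric polynomials with $|k_j|<L/2$ for all $j$, and let $P_L$ be the orthogonal projection onto $E_L$. Restriction to the grid $(L^{-1}\Z/\Z)^N$, followed by multiplication with $L^{-N/2}$, is a unitary map from $E_L$ onto the space of $N$ bosons on $\Z/L\Z$. Let $H_L$ be the operator on $E_L$ that corresponds to $L^2(2N+H_{BH})$, where $H_{BH}$ is $(BH)$ with $d=1$ and $U=c/L$. By the discrete Parseval identity its form is
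\begin{gather*}
q_L(\psi)=\sum_k\sum_{j=1}^N4L^2\sin^2\Big(\frac{\pi k_j}L\Big)|\hat\psi(k)|^2+cN(N-1)W_L(\psi),\\
W_L(\psi)=\sum_{p\in\Z/L\Z}\sum_{k''}\Big|\sum_{k_1+k_2\equiv p}\hat\psi(k)\Big|^2 .
\end{gather*}

\medskip\noindent\textbf{Step 1: Convergence of the forms}

\begin{lemma}\label{lem:forms}
There is $\kappa>0$, independent of $L$, such that $q_L(\psi)+\kappa\|\psi\|_0^2\ge\|\psi\|_1^2$ on $E_L$, and likewise for $q$. Moreover, the following holds as $L\to\infty$ along any sequence of odd integers.
\begin{enumerate}
\item[(i)] If $\psi_L\in E_L$ is bounded in $H^1$ and converges to $\psi$ in $L^2$, then $\liminf q_L(\psi_L)\ge q(\psi)$.
\item[(ii)] If $\psi\in H^1$ is symmetric, then $q_L(P_L\psi)\to q(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the inner sums of $W$ and $W_L$, the index $k_2$ is determined by $k_1$ and $p$. The Cauchy--Schwarz inequality with the weight $(1+k_1^2)^{3/4}$ therefore gives
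\begin{equation}\label{eq:W}
W(\psi)\le C\|\psi\|_{3/4}^2,\qquad W_L(\psi)\le C\|\psi\|^2_{3/4},
\end{equation}
with $C$ independent of $L$. Also $16k_j^2\le4L^2\sin^2(\pi k_j/L)\le4\pi^2k_j^2$ for $|k_j|<L/2$. The lower bounds follow by interpolating $\|\cdot\|_{3/4}$ between $\|\cdot\|_0$ and $\|\cdot\|_1$.

In both (i) and (ii) the sequence converges to $\psi$ in $H^{3/4}$. The functionals $W^{1/2}$ and $W_L^{1/2}$ are seminorms, and they agree on any fixed trigonometric polynomial once $L$ is large. Approximating $\psi$ by such polynomials and using \eqref{eq:W}, we see that the interaction terms converge to $W(\psi)$. For the kinetic terms we use Fatou's lemma in (i) and dominated convergence in (ii).
\end{proof}

\medskip\noindent\textbf{Step 2: Convergence of the density matrices}

\medskip
Let $\rho_L(p)$ be the expected number of particles with momentum $2\pi p$ in the Gibbs state of $H_L$ at inverse temperature $\beta$. For $|p|>L/2$ it is zero.

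\begin{lemma}\label{lem:gibbs}
We have $\rho_L\to\rho$ in $\ell^1(\Z)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $R_L=(H_L+\kappa)^{-1}P_L$ and $R=(H+\kappa)^{-1}$, so that $0\le R_L,R\le1$. For symmetric $f\in L^2$, the function $R_Lf$ minimises
\[
q_L(u)+\kappa\|u\|_0^2-2\operatorname{Re}\langle f,u\rangle
\]
over $u\in E_L$, and $\|R_Lf\|_1\le\|f\|_0$. Hence the sequence $R_Lf$ is precompact in $L^2$. By Lemma \ref{lem:forms} each of its limit points minimises the corresponding functional for $q$, and so equals $Rf$. Thus $R_L\to R$ strongly. The function $r\mapsto e^{-\beta(1/r-\kappa)}$, extended by $0$ at $r=0$, is continuous on $[0,1]$. It follows that $e^{-\beta H_L}P_L\to e^{-\beta H}$ strongly.

Let $e_k$ be the normalised symmetrised plane waves, indexed by $k\in\Z^N$ modulo permutations. We have shown that
\[
w_L(k):=\langle e_k,e^{-\beta H_L}P_Le_k\rangle\;\longrightarrow\; w(k):=\langle e_k,e^{-\beta H}e_k\rangle\qquad\text{for every }k.
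\]
By the lower bound in Lemma \ref{lem:forms} and the min--max principle,
\begin{align*}
\sum_k(1+|k|^2)\,w_L(k)&\le\Tr_{E_L}\big((H_L+\kappa)e^{-\beta H_L}\big)\\
&\le C'\Tr_{E_L}e^{-\beta(H_L+\kappa)/2}\le C'\sum_{k\in\Z^N}e^{-\beta(1+|k|^2)/2},
\end{align*}
where $C'$ depends only on $\beta$ and $\kappa$. Hence $w_L\to w$ in $\ell^1$. Since
\[
\rho_L(p)=\frac{\sum_kw_L(k)\,\#\{j:k_j=p\}}{\sum_kw_L(k)},
\]
and $\rho$ is given by the same formula with $w$ in place of $w_L$, the claim follows.
\end{proof}

By Lemma \ref{lem:gibbs}, the functions $\gamma_L(t)=\sum_p\rho_L(p)e^{2\pi ipt}$ converge uniformly to the continuous function $\gamma$. At the grid points we have $\gamma_L(x/L)=L\,g(x)$, where $g$ is the one-body density matrix of $(BH)$ with $d=1$, $U=c/L$ and inverse temperature $\beta L^2$. For $0\le s<t\le\frac12$, Theorem \ref{thm:BH} therefore gives
\[
\gamma_L\big(\lfloor sL\rfloor/L\big)\ge\gamma_L\big(\lfloor tL\rfloor/L\big).
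\]
Letting $L\to\infty$ we obtain $\gamma(s)\ge\gamma(t)$. This proves Theorem \ref{thm:LL}.\qed

\end{document}
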